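# The exact price of dependent delays in asynchronous coordinate descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear-speedup theorems for asynchronous coordinate descent usually assume that delays are independent of the blocks being updated. Sun, Hannah and Yin showed that this fails in practice. They proved convergence without it, but with a step size too small to give any speedup. We determine what is true without independence, for $L$-smooth functions of $n$ coordinates and delay bound $\tau$.

For $\tau\ge C\log n$, the worst-case number of updates with the best constant step size is
$$\Theta\big((\sqrt\tau+\tau/\sqrt n)\;n\kappa\log(1/\varepsilon)\big),$$
where $\kappa$ is the condition number. For $\tau\le c\log n$ there is no slowdown. Linear speedup therefore ends at $\tau=\Theta(\log n)$, whereas under independence it extends to all $\tau=o(n)$. The lower bound needs no adaptive adversary, only a fixed matrix of delays taking two values. We also show that consistent reads restore linear speedup, up to logarithmic factors, for all $\tau\le n$, even with adversarial delays and cyclic block orders.

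## 1. Introduction

### 1.1 Model

Let $f$ be a function of $n$ Euclidean blocks, with $L$-Lipschitz gradient and $f^*=\inf f>-\infty$. Workers share a vector in memory. An *update* has three stages:

1. **Draw** a block index $i$.
2. **Read** every block once, in any order, obtaining $\hat x$.
3. **Commit** by adding $-\gamma\nabla_i f(\hat x)$ to block $i$.

Commits and reads of a single block are atomic. A *scheduler* interleaves the operations of different updates. It may know $f$ and the whole past, including the indices already drawn, but not future random draws. It is *$\tau$-bounded*, for an integer $\tau\ge1$, if each update overlaps at most $\tau$ others.

Reads are *consistent* if every $\hat x$ equals the memory at some moment between the draw and the commit. We write $x^k$ for the memory after $k$ commits.

Under the *random rule*, draws are independent and uniform. Under a *sweep rule*, each successive group of $n$ draws is an arbitrary permutation of the blocks. The *cyclic rule* repeats $1,\dots,n$.

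The familiar iteration
$$x^{k+1}=x^k-\gamma\nabla_{i_k}f(\hat x^k)\,\mathbf e_{i_k},\qquad \hat x^k_j=x_j^{\,k-d_{kj}},\tag{1}$$
with $x^k=x^0$ for $k<0$ and delays $d_{kj}\le D$ determined by $i_0,\dots,i_k$, is a special case with $\tau=2D$. To see this, draw $i_k$ when the memory holds $x^{k-D}$.

For $\mu$-strongly convex $f$ and $\kappa=L/\mu$, the sequential random method needs $\Theta(n\kappa\log(1/\varepsilon))$ updates in the worst case. If the asynchronous method needs $S$ times as many, then $\Theta(\tau)$ workers of comparable speed give a speedup of order $\tau/S$. *Linear speedup* means $S=O(1)$.

### 1.2 Previous results

**With independence.** Liu et al. [2], Peng et al. [3] and Hannah and Yin [4] developed guarantees that tolerate $\tau=O(\sqrt n)$. Feyzmahdavian and Johansson [5] extended linear speedup to $\tau=o(n)$. The recent analysis of linear systems by Carson and Ma [6] also assumes a communication schedule independent of the indices.

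**Without independence.** Mania et al. [7] pointed out the dependence problem. Leblond et al. [8] avoid it, for stochastic gradient methods, by reading before drawing. Sun, Hannah and Yin [1] measured strong dependence experimentally and proved convergence for $\gamma=O(1/(L\tau))$. Such a step size gives no speedup.

The strongest previous result is due to Cheung, Cole and Tao [9]. Let $L_{ij}$ be the Lipschitz constant of $\nabla_i f$ in coordinate $j$, and put
$$L_{\overline{\rm res}}=\max_i\Big(\sum_jL_{ij}^2\Big)^{1/2}.$$
They obtain the sequential rate for steps $\gamma\le1/\max_iL_{ii}$ when $\tau\lesssim\min\{\sqrt n,\sqrt n/(\gamma L_{\overline{\rm res}})\}$. For quadratics $L_{\overline{\rm res}}\le L$. For general $L$-smooth functions the available bound is $\sqrt nL$, which again leads to $\gamma=O(1/(L\tau))$.

Their matching lower bound [10] uses a quadratic and a schedule independent of the draws, so it shows no cost of dependence. For $L$-smooth functions, these results leave the slowdown anywhere between constant and linear in $\tau$ when $\tau\le n$.

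### 1.3 New results

The letters $c,C$ denote positive absolute constants that may change from line to line. Put
$$S_*=\sqrt\tau+\tau/\sqrt n,\qquad \ell=\lceil\log_2(n+1)\rceil .$$

**Theorem 1 (divergence with fixed delays).** For every $n\ge C$ there are sets $W_1,\dots,W_n\subseteq[n]$, with $i\in W_i$, having the following property. Let $\tau\ge C\ln n$ and $C/S_*\le\gamma\le1$. Then there exist

- an integer $D$ with $c\min(\tau,n)\le D\le\tau/2$, and
- a $(1-\zeta)$-strongly convex, $(1+\zeta)$-smooth function $f:\mathbb R^n\to\mathbb R$, with $\zeta\le\frac12$ and $\zeta=O\big(\frac1{\gamma S_*}+\frac1{\sqrt n}\big)$,

such that iteration (1), with $x^0=0$ and
$$d_{kj}=0\ \text{ if } j\in W_{i_k},\qquad d_{kj}=D\ \text{ otherwise},$$
diverges as follows.

- Under the cyclic rule, $\|x^{tD}\|\ge2^t$ for all $t\ge1$.
- Under the random rule, $\mathbb E\|x^{tD}\|^2\ge2^t$ for all $t\ge1$. Also, with probability at least $1-Te^{-cD}$, we have $\|x^{tD}\|\ge2^t$ for all $1\le t\le T$.

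For example, delays of order $\log n$ make the step $\gamma=1/2$ diverge on a function whose condition number tends to $1$. The indices are i.i.d. even in commit order. The only dependence is that the delay vector is a fixed function of the current index. In particular, $L_{\overline{\rm res}}$ cannot be replaced by $L$ in the theorem of [9].

**Theorem 2 (convergence).** Let $S$ be given by this table.

| | random rule | any sweep rule |
|---|---|---|
| arbitrary reads | $S_*$ | $S_*+\ell$ |
| consistent reads | $\ell(\ell+\tau/n)$ | $\ell(1+\tau/n)$ |

Let $\gamma\le c/(LS)$. Suppose $\|\nabla f\|^2\ge2\mu(f-f^*)$ with $0\le\mu\le L$, as holds for $\mu$-strongly convex $f$. Then, for every $\tau$-bounded scheduler,
$$\mathbb Ef(x^k)-f^*\le3\exp\Big(-\frac{\gamma\mu k}{9n}\Big)\,(f(x^0)-f^*).\tag{2}$$
Moreover, with no convexity assumption,
$$\sum_{t\ge0}\mathbb E\|\nabla f(z_t)\|^2\le\frac{12n}{\gamma q}\,(f(x^0)-f^*).\tag{3}$$
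Here $z_t$ is the memory just before draw number $tq$, and $q\le n+\tau$ is specified in the proof.

The last entry of the table is of interest even without delays, where it gives $O(\kappa\log n\log(1/\varepsilon))$ sweeps. The classical cyclic analysis [11] loses a power of $n$. Sun and Hong [12] obtained logarithmic losses for quadratics.

**Theorem 3 (small delays).** For scalar blocks, the random rule, $n\ge C$ and $\tau\le\frac1{100}\ln n$, the bounds (2) and (3) hold with arbitrary reads for every $\gamma\le1/L$.

To combine these results, take scalar blocks and arbitrary reads. Let $T_\varepsilon$ be the least $T$ for which some constant step size guarantees
$$\mathbb Ef(x^k)-f^*\le\varepsilon(f(x^0)-f^*)\quad\text{for all }k\ge T,$$
for all $L$-smooth $\mu$-strongly convex $f$, all $x^0$ and all $\tau$-bounded schedulers.

**Corollary 4 (exact complexity).** Let $n\ge C$, $\kappa\ge4$ and $\varepsilon\le1/2$. Under the random rule,
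$$T_\varepsilon\asymp n\kappa\log\frac1\varepsilon\cdot\begin{cases}1,&\tau\le\frac1{100}\ln n,\\[2pt] \sqrt\tau+\tau/\sqrt n,&\tau\ge C\ln n.\end{cases}$$
The second formula also holds for the cyclic rule when $\tau\ge C\ln^2n$.

Beyond the logarithmic threshold, the worst-case speedup is therefore $\Theta(\sqrt{\min(\tau,n)})$.

### 1.4 Notation and a tail bound

For $m\ge1$, put
$$b_m=\max(1,m/n),\qquad s_m=\sqrt{mb_m}=\max(\sqrt m,m/\sqrt n).$$
The *count vector* $N$ of a set of draws records how often each index occurs.

We use McDiarmid's inequality: if changing one of $m$ independent variables changes $X$ by at most $a$, then each tail of $X-\mathbb EX$ beyond $r$ has probability at most $\exp(-2r^2/(ma^2))$.

For $m$ independent uniform draws, $\mathbb EN_j^2\le2b_mm/n$, so $\mathbb E\|N\|^2\le2s_m^2$. Taking $a=\sqrt2$ gives
$$\Pr(\|N\|\ge\sqrt2\,s_m+r)\le e^{-r^2/m}.\tag{4}$$

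## 2. Proof of Theorem 1

Suppose the iterates grow geometrically. Stale entries are then negligible, so a worker updating $i$ reads a vector concentrated on $W_i$. The point it reads thus reveals $i$. Near that point, the function can place a gradient perturbation of size about $\delta\|x\|$ entirely in coordinate $i$. A window of $q$ such updates has norm about $\gamma\delta s_q\|x\|$, which sustains the growth when $\gamma\delta s_q$ is a large constant.

### 2.1 The delay pattern

Choose independent uniformly random subsets $Z,R_1,\dots,R_n$ of $[n]$, and put $W_i=Z\cup R_i\cup\{i\}$. Let
$$\mathcal U=\{Z\setminus\{i\}:i\in[n]\}\cup\{W_i\setminus W_j:i\ne j\}.$$
Apart from at most two indices, each index lies in a given member of $\mathcal U$ independently with probability at least $1/8$.

Apply McDiarmid's inequality and a union bound over at most $n^4$ pairs of a set and a cyclic interval. We can then fix the sets so that every $U\in\mathcal U$ contains at least $1/16$ of every cyclic interval of $[n]$ of length at least $C\ln n$. In particular, $|U|\ge n/16$.

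Call an interval of $m$ iterations *typical* if its count vector satisfies
$$\|N\|\le3s_m,\qquad \sum_{j\in U}\min(N_j,b_m)\ge m/64\quad\text{for all }U\in\mathcal U.$$
Since $N$ has at most $m/b_m$ nonzero entries, Cauchy–Schwarz then gives
$$\Big(\sum_{j\in U}\min(N_j,b_m)^2\Big)^{1/2}\ge s_m/64.\tag{5}$$

Let $m\ge C\ln n$. Under the cyclic rule, every interval of length $m$ is typical. For $m\le n$ this follows from the choice of the sets, and for $m>n$ from $b_m/2\le N_j\le2b_m$.

Under the random rule, the inequality $\min(u,b)\ge u-u^2/(4b)$ gives $\mathbb E\min(N_j,b_m)\ge m/(2n)$. By McDiarmid's inequality, (4) and a union bound, an interval is typical with probability at least $1-e^{-cm}$.

### 2.2 An auxiliary process

Fix the absolute constants
$$\beta=\tfrac1{256},\qquad A=8/\beta,\qquad K=36A^2,\qquad \alpha=\beta/(72K),$$
and an integer $M$ with $2^{1-M}\le\alpha$. Set
$$p=\Big\lfloor\min\Big\{\frac\tau{2MK},\frac n{\gamma K}\Big\}\Big\rfloor,\quad q=Kp,\quad D=Mq,\quad \sigma=\gamma s_q,\quad \delta=A/\sigma .$$
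Then $\gamma b_q\le1$, and $\sqrt K s_p\le s_q\le Ks_p$, and $\sigma\ge c\min(\gamma S_*,\sqrt n)$. Taking the constant in the theorem large makes $p/\ln n$ as large, and $\delta\le1$ as small, as we need.

Let $r_0=6\gamma s_p$, and define
$$\phi(r)=0\ \ (r\le r_0),\qquad \phi(r)=(r-r_0)^2/r\ \ (r>r_0).$$
This function is $C^1$, with $0\le\phi'\le1$ and $0\le\phi''\le2/r$ for $r\neq r_0$. Also $\phi(r)\ge r/4$ for $r\ge2r_0$.

Write $x_U$ for the restriction of $x$ to $U$. Let $y^k=0$ for $k\le0$, and put
$$\rho_{k,i}=1+\delta\phi(\|y^k_{Z\setminus\{i\}}\|),\qquad \rho_k=1+\delta\phi(\|y_Z^k\|).$$
At step $k$, change only coordinate $i=i_k$, by
$$y_i^{k+1}=(1-\gamma)y_i^k+\gamma\rho_{k,i}.\tag{6}$$

By induction, $0\le y_i^k\le\rho_{k,i}$ for every $i$, and all these quantities are nondecreasing in $k$. Since $\rho_k\le\rho_{k,i}+\delta y_i^k$, we also have $\rho_k/2\le\rho_{k,i}\le\rho_k$.

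Divide $[0,TD)$ into *short* intervals of length $p$, and also into *long* intervals of length $q$. **Assume for now that all of them are typical.** Let $[u,v)$ be one of them, of length $m$. Step $k$ increases a coordinate by at most $\gamma\rho_k$, so
$$\|y^k-y^u\|\le3\gamma s_m\rho_{k-1}\qquad(u<k\le v).\tag{7}$$
In the other direction, $\gamma b_m\le1$ gives
$$y_j^v\ge\big(1-(1-\gamma)^{N_j}\big)\frac{\rho_u}2\ge\frac\gamma4\min(N_j,b_m)\,\rho_u .$$
Together with (5), this yields
$$\|y_U^v\|\ge\beta\gamma s_m\rho_u\qquad(U\in\mathcal U).\tag{8}$$

These estimates have three consequences.

- **Start.** By (7) and induction, $\|y^k\|\le r_0/2$ and $\rho_k=1$ for $k\le p$.
- **Short intervals.** Since $3\gamma\delta s_p\le3A/\sqrt K=1/2$, (7) gives $\rho_v\le\rho_u+\rho_v/2$. Hence $\rho_v\le2\rho_u$.
- **Long intervals.** By (8), $\|y_Z^v\|\ge\beta\sigma\rho_u\ge2r_0$. Hence $\rho_v\ge\delta\beta\sigma\rho_u/4=2\rho_u$.

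Sum (7) over long intervals and use this doubling. For $k<TD$ we get
$$\|y^k\|\le9\sigma\rho_k,\qquad \|y^{k-D}\|\le9\alpha\sigma\rho_k.\tag{9}$$
For the second bound, either $y^{k-D}=0$, or $[k-D,k]$ contains at least $M-1$ long intervals.

For $p\le k<TD$, apply (8) to the last short interval completed by time $k$. Its start $u$ satisfies $\rho_k\le4\rho_u$, so
$$\|y_U^k\|\ge\frac{\beta}{4K}\sigma\rho_k=18\alpha\sigma\rho_k\qquad(U\in\mathcal U).\tag{10}$$
Finally, (8), the doubling and $\sigma\ge A$ give
$$\|y^{tD}\|\ge\beta\sigma2^{tM-1}\ge2^t\qquad(1\le t\le T).\tag{11}$$

### 2.3 The read reveals the index

Let $\mathcal K_0=\{x:\|x\|\le r_0/2\}$. For $i\in[n]$, define the cone
$$\mathcal K_i=\big\{x:\ \|x_{Z\setminus\{i\}}\|\ge\alpha\|x\|,\ \ \|x_{W_j^c}\|-\|x_{W_i^c}\|\ge\alpha\|x\|\ \text{ for all }j\ne i\big\}.$$
The function $\|x_{W_j^c}\|-\|x_{W_i^c}\|$ is 2-Lipschitz. Hence, for distinct $i,j\in[n]$,
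$$\|x-x'\|\ge\tfrac\alpha2(\|x\|+\|x'\|)\qquad(x\in\mathcal K_i,\ x'\in\mathcal K_j).\tag{12}$$

Let $\hat y^k$ equal $y^k$ on $W_{i_k}$ and $y^{k-D}$ elsewhere. We claim that
$$\hat y^k\in\mathcal K_0\cup\mathcal K_{i_k}\qquad(k<TD).\tag{13}$$
By monotonicity $\|\hat y^k\|\le\|y^k\|$, which settles the case $k<p$. For $k\ge p$, $i=i_k$ and $j\ne i$, (9) and (10) give
$$\|\hat y^k_{W_j^c}\|-\|\hat y^k_{W_i^c}\|\ge\|y^k_{W_i\setminus W_j}\|-\|y^{k-D}\|\ge9\alpha\sigma\rho_k\ge\alpha\|\hat y^k\|.$$
The other condition defining $\mathcal K_i$ follows from (10) with $U=Z\setminus\{i\}$.

### 2.4 The function

We need a dimension-free extension theorem of the type due to Wells [13]. The proof below uses conjugation, as in [14].

**Lemma 5.** Let $E\subseteq\mathbb R^n$ be nonempty. Suppose $h:E\to\mathbb R$ and $G:E\to\mathbb R^n$ satisfy, for all $x,x'\in E$,
$$\|G(x)-G(x')\|\le\Lambda\|x-x'\|,$$
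$$|h(x)-h(x')-\langle G(x'),x-x'\rangle|\le\Lambda\|x-x'\|^2 .$$
Then $h$ extends to $\mathbb R^n$ with a $10\Lambda$-Lipschitz gradient that equals $G$ on $E$.

*Proof.* Put $B=10\Lambda$, $\varphi(x)=h(x)+\frac B2\|x\|^2$ and $v(x)=G(x)+Bx$. Then
$$\varphi(x)-\varphi(x')-\langle v(x'),x-x'\rangle\ge4\Lambda\|x-x'\|^2\ge\tfrac1{4B}\|v(x)-v(x')\|^2 .$$
Define
$$\Theta(u)=\sup_{x\in E}\big\{\langle u,x\rangle-\varphi(x)+\tfrac1{4B}\|u-v(x)\|^2\big\}.$$
At $u=v(x')$ the supremum is attained by $x=x'$, so $x'\in\partial\Theta(v(x'))$. The function $\Theta$ is closed, proper and $\frac1{2B}$-strongly convex. Its conjugate $\Theta^*$ is therefore convex with $2B$-Lipschitz gradient, and it has value $\varphi$ and gradient $v$ on $E$. By cocoercivity, $\Theta^*-\frac B2\|\cdot\|^2$ has $B$-Lipschitz gradient. ∎

Put $h_i(x)=x_i\,\phi(\|x_{Z\setminus\{i\}}\|)$. Prescribe $(h,G)=(h_i,\nabla h_i)$ on $\mathcal K_i$ and $(h,G)=(0,0)$ on $\mathcal K_0$. These sets overlap only inside $\mathcal K_0$, where all the prescriptions vanish.

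We check the hypotheses of Lemma 5 with $\Lambda=12/\alpha^2$. Let $R=\max(\|x\|,\|x'\|)$.

- If $R\le r_0$, all the data vanish.
- If $\|x-x'\|\ge\alpha R/2$, the bounds $|h|\le R^2$ and $\|G\|\le2R$ suffice.
- Otherwise neither point is in $\mathcal K_0$, and by (12) both lie in the same $\mathcal K_i$. Every point $z$ of the segment between them has $\|z_{Z\setminus\{i\}}\|\ge\alpha R/2$ and $|z_i|\le R$. So $\nabla h_i$ is $(2+4/\alpha)$-Lipschitz on that segment.

Extend $h$, and define
$$f(x)=\tfrac12\|x-\mathbf 1\|^2-\delta h(x).$$
This function has the stated regularity, with $\zeta=10\Lambda\delta$.

By (13) and $Z\cup\{i\}\subseteq W_i$, we have $\nabla_if(\hat y^k)=y_i^k-\rho_{k,i}$ for $i=i_k$. Comparing (1) with (6), induction gives $x^k=y^k$ for all $k\le TD$. Thus (11) holds for the actual iterates.

Under the cyclic rule, all intervals are typical. Under the random rule, all intervals within one stretch of $D$ steps are typical with probability at least $1-e^{-cD}\ge1/2$, independently across stretches. This gives the probability bound, and also $\mathbb E\|x^{tD}\|^2\ge2^{-t}4^t$. ∎

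## 3. Reducing convergence to an error estimate

We condition on the scheduler's private randomness. Under a sweep rule, we regard the permutations as chosen by the scheduler. Each random variable below then takes finitely many values.

As in [7], number the updates in the order of their draws. Update $k$ has index $i_k$, read $\hat x^k$ and increment $\Delta_k=-\gamma\nabla_{i_k}f(\hat x^k)$. Let $\check x^k$ be the memory just before it commits.

Fix an integer $q\ge\tau$, and define:

- the *batch* $B_t=\{tq,\dots,(t+1)q-1\}$;
- *cut $t$*, the moment just before draw $tq$;
- $z_t$, the memory at cut $t$, and $g_t=\nabla f(z_t)$;
- $\mathcal C_t$, the set of updates that commit between cuts $t$ and $t+1$.

Bounded overlap gives
$$\mathcal C_t\subseteq B_{t-1}\cup B_t,\qquad B_t\subseteq\mathcal C_t\cup\mathcal C_{t+1}.$$
For $t<0$, the sets $B_t$ and $\mathcal C_t$ are empty, and cut $t$ means cut $0$.

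For $k\in B_t$, define the error
$$\xi_k=\max_{x\in\{\hat x^k,\check x^k\}}\|\nabla_{i_k}f(x)-g_{t,i_k}\|.$$
Put
$$F_t=\mathbb Ef(z_t)-f^*,\qquad P_t=\frac qn\mathbb E\|g_t\|^2,\qquad \mathcal E_t=\mathbb E\sum_{k\in\mathcal C_t}\xi_k^2 .$$
Under a sweep rule we take $q$ divisible by $n$. Then, under either rule, $P_t=\mathbb E\sum_{k\in B_t}\|g_{t,i_k}\|^2$ for $t\ge0$.

**Lemma 6.** Suppose $\gamma Lb_q\le1$, and
$$\sum_{t=0}^Tw^t\mathcal E_t\le\frac1{100}\sum_{t=0}^Tw^tP_t\qquad\text{for all }T\ge0,\ 1\le w\le\tfrac98.\tag{14}$$
Then (2) and (3) hold.

*Proof.* For $k\in B_t$, put $a=\nabla_{i_k}f(\check x^k)$ and $\hat a=\nabla_{i_k}f(\hat x^k)$. Since $\gamma L\le1$, the commit changes $f$ by at most
$$-\gamma\langle a,\hat a\rangle+\tfrac\gamma2\|\hat a\|^2=\tfrac\gamma2\big(\|a-\hat a\|^2-\|a\|^2\big)\le-\tfrac\gamma4\|g_{t,i_k}\|^2+\tfrac52\gamma\xi_k^2.\tag{15}$$

Take $w=1+\gamma\mu q/(8n)\le9/8$. Sum (15) over $\mathcal C_0,\dots,\mathcal C_T$, with weight $w^t$ on $\mathcal C_t$. Every update of $B_t$ with $t<T$ appears, with weight at least $w^t$. By (14),
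$$\sum_{t=0}^Tw^t(F_{t+1}-F_t)\le-\frac\gamma4\sum_{t=0}^{T-1}w^tP_t+\frac\gamma{40}\sum_{t=0}^Tw^tP_t .$$
The left side equals $w^TF_{T+1}-F_0-(1-w^{-1})\sum_{t=1}^Tw^tF_t$.

From $2\mu(f-f^*)\le\|\nabla f\|^2\le2L(f-f^*)$ we get $(1-w^{-1})F_t\le\gamma P_t/16$ and $\gamma P_T\le2F_T$. Therefore
$$w^TF_{T+1}+\frac\gamma8\sum_{t=0}^{T-1}w^tP_t\le F_0+\frac14w^TF_T .$$
Induction gives $w^TF_T\le2F_0$, and hence $\gamma\sum_{t\ge0}w^tP_t\le12F_0$. This proves (3).

If $Tq\le k<(T+1)q$, the state $x^k$ occurs between cuts $T$ and $T+2$. By (15) and (14),
$$\mathbb Ef(x^k)-f^*\le F_T+\tfrac52\gamma(\mathcal E_T+\mathcal E_{T+1})\le2.3\,w^{-T}F_0\le3w^{-k/q}F_0 .$$
Since $\ln w\ge\gamma\mu q/(9n)$, this proves (2). ∎

## 4. Proof of Theorem 2

Take $q=\tau$ under the random rule, and $q=n\lceil\tau/n\rceil$ under a sweep rule. Put $\theta=\gamma LS$. We verify the hypotheses of Lemma 6 when $\theta$ is a sufficiently small constant. The condition $\gamma Lb_q\le1$ follows from $b_q\le2S$.

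We first bound the errors, for every schedule, by expressions involving only count vectors and earlier gradients. Expectations are taken only afterwards, so no independence of the delays is needed.

### 4.1 A maximal inequality

The next lemma applies the Rademacher–Menshov dyadic argument to a nonlinear map.

**Lemma 7.** For any path $y^0,\dots,y^m$, let $u_j=\sum_s\|y_j^{s+1}-y_j^s\|$. Then
$$\sum_{j=1}^n\max_s\|\nabla_jf(y^s)-\nabla_jf(y^0)\|^2\le\ell^2L^2\|u\|^2 .$$

*Proof.* Keep only time $0$ and one maximizing time $t_j$ for each $j$. This cannot increase any $u_j$, so we may assume $m\le n<2^\ell$.

Put $t_j^r=2^r\lfloor t_j/2^r\rfloor$, so that $t_j^0=t_j$ and $t_j^\ell=0$. For fixed $r$, each nontrivial interval $[t_j^{r+1},t_j^r]$ is one of the disjoint intervals $I=[a2^{r+1},a2^{r+1}+2^r]\subseteq[0,m]$. Grouping the blocks $j$ by their interval gives
$$\sum_j\|\nabla_jf(y^{t_j^r})-\nabla_jf(y^{t_j^{r+1}})\|^2\le L^2\sum_I\|y^{\max I}-y^{\min I}\|^2\le L^2\|u\|^2 .$$
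Now telescope over the $\ell$ values of $r$ and use the triangle inequality. ∎

For a set $A$ of updates, define $u(A)\in\mathbb R^n_+$ by
$$u(A)_j=\sum_{k\in A:\,i_k=j}\|\Delta_k\|,$$
and put $V_t=\|u(\mathcal C_t)\|$.

Let $A$ be an initial segment of $\mathcal C_t$ in commit order. Define $\bar\xi(A)_j$ as the maximum of $\|\nabla_jf(x)-g_{t-1,j}\|$ over the following points $x$:

- the memory states from $z_{t-1}$ through all commits of $\mathcal C_{t-1}\cup A$;
- the reads $\hat x^k$ with $k\in A$ and $i_k=j$.

Write $\circ$ for the entrywise product.

**Lemma 8.** For all $v\in\mathbb R_+^n$,
$$\|v\circ\bar\xi(A)\|\le L\,\nu(v)\,\big(V_{t-1}+\|u(A)\|\big).\tag{16}$$
This holds with $\nu_1(v)=\|v\|$ and with $\nu_2(v)=(\ell+\sqrt\tau)\|v\|_\infty$. For consistent reads it also holds with $\nu_3(v)=\ell\|v\|_\infty$.

*Proof.* Let $u=u(\mathcal C_{t-1}\cup A)$. Every update in $A$ is drawn after cut $t-1$. So each point in the definition of $\bar\xi(A)$ equals $z_{t-1}$ plus some of the increments of $\mathcal C_{t-1}\cup A$. It is therefore within $\|u\|$ of $z_{t-1}$, which gives $\nu_1$. Lemma 7 gives $\nu_3$.

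For $\nu_2$, note that $\check x^k-\hat x^k$ is the sum of the increments in a set $O_k\subseteq\mathcal C_{t-1}\cup A$ of updates overlapping $k$. Each update lies in at most $\tau$ of these sets. Hence
$$\sum_{k\in A}\|\check x^k-\hat x^k\|^2\le\sum_{k\in A}\langle u(O_k),u\rangle\le\tau\|u\|^2 .$$
Combine this with Lemma 7. ∎

We use $\nu=\nu_3$ for consistent reads. For arbitrary reads we use $\nu_2$ under a sweep rule with $\tau\le n$, and $\nu_1$ otherwise.

### 4.2 A recursion valid for every schedule

Let $N_t$ be the count vector of $B_{t-1}\cup B_t$. Put
$$\eta(v)=\gamma L\nu(v),\qquad \eta_t=\eta(N_t),\qquad G_t^2=\sum_jN_{t,j}^2\|g_{t-1,j}\|^2 .$$
Let $J_t$ be the largest number of nonnegative integer vectors, each with $\eta\ge1/4$, whose sum is entrywise at most $N_t$. Set $Q_t=2^{J_t+2}$. We claim that
$$V_t\le Q_t(\gamma G_t+\eta_tV_{t-1}).\tag{17}$$

Split $\mathcal C_t$ into consecutive pieces in commit order, ending a piece as soon as its count vector has $\eta\ge1/4$. A single update has $\eta\le\theta\le1/4$. So there are at most $J_t+1$ pieces, each with $\eta\le\min(1/2,\eta_t)$.

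Let $A_r$ be the union of the first $r$ pieces, and put $v_r=\|u(A_r)\|$. An update to block $j$ in piece $r$ has norm at most $\gamma(\|g_{t-1,j}\|+\bar\xi(A_r)_j)$. Applying (16) to the count vector of that piece gives
$$v_r\le v_{r-1}+\gamma G_t+\eta_tV_{t-1}+\tfrac12v_r .$$
Rearranging and iterating from $v_0=0$ proves (17). Unrolling (17), we obtain
$$V_t\le\gamma\sum_{s=0}^tG_sQ_s\prod_{r=s+1}^tQ_r\eta_r.\tag{18}$$

For $k\in\mathcal C_t$ we have $\xi_k\le2\bar\xi(\mathcal C_t)_{i_k}$. The vector $N_t$ has integer entries with sum at least $q$, so $\|N_t\|^2\ge b_q\|N_t\|_1$ and $\|N_t\|_\infty\ge b_q$. Thus $\nu(\sqrt{N_t})\le\nu(N_t)/\sqrt{b_q}$, with the square root taken entrywise. Now (16) gives
$$\Big(\sum_{k\in\mathcal C_t}\xi_k^2\Big)^{1/2}\le\frac{2\eta_t}{\gamma\sqrt{b_q}}(V_{t-1}+V_t).\tag{19}$$

### 4.3 Moments

Write $[X]_r=(\mathbb E|X|^r)^{1/r}$. For small $\theta$, we claim that
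$$[\|N_t\|]_{20}\le Cs_q,\qquad[\eta_t]_{20}\le C\theta,\qquad[Q_t]_{20}\le C.\tag{20}$$

*Sweep rules.* Here $N_t$ is a deterministic constant vector with entries at most $2q/n$. So $\|N_t\|\le2s_q$, $\eta_t\le4\theta$ and $J_t=0$.

*Random rule, arbitrary reads.* By (4), $\mathbb E\exp(c\|N_t\|^2/s_q^2)\le C$. Also $\eta_t\le\theta\|N_t\|/s_q$. The squared norm is superadditive on nonnegative vectors, so $J_t\le16\eta_t^2$. These three facts give (20).

*Random rule, consistent reads.* The first bound again follows from (4). Put $h=\ell+\lceil4eq/n\rceil$, so that $\gamma L\ell h\le11\theta$. For $m\ge h$, the expected number of $m$-element sets of draws with a common index is at most
$$\binom{2q}m n^{1-m}\le n\Big(\frac{2eq}{mn}\Big)^m\le2^{h-m}.$$
Thus $\Pr(\|N_t\|_\infty\ge m)\le2^{h-m}$, which gives the second bound.

If $11\theta\le1/4$, then $J_t\ge r$ requires $r$ disjoint sets of $h$ draws, each set having a common index. Disjoint sets of draws are independent, so the expected number of such unordered families is at most $1/r!$. This gives the third bound.

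### 4.4 Conclusion

Substitute (18) into (19). The resulting terms have the form $G_s\Psi$, where
$$\Psi=\eta_tQ_s\prod_{r=s+1}^{t'}Q_r\eta_r,\qquad s\le t'\in\{t-1,t\}.$$

Under the random rule, $(N_s,\dots,N_t)$ is independent of $z_{s-1}$. Its law, and the function $\Psi$, are invariant under relabelling the blocks. So $\mathbb E[N_{s,j}^2\Psi^2]$ does not depend on $j$, and
$$\mathbb E[G_s^2\Psi^2]=\frac{P_{s-1}}q\,\mathbb E[\|N_s\|^2\Psi^2].$$
Under a sweep rule this identity is immediate.

The variables $Q_r\eta_r$ with $r$ of one parity are independent, and each has $[Q_r\eta_r]_{10}\le C\theta$. Apply Hölder's inequality to five factors: $\|N_s\|$, $\eta_t$, $Q_s$, the product over odd $r$, and the product over even $r$. For small $\theta$,
$$[G_s\Psi]_2\le C\theta\,(C\theta)^{t'-s}\sqrt{b_qP_{s-1}}\le C\theta\,2^{s-t}\sqrt{b_qP_{s-1}} .$$
Minkowski's inequality and Cauchy–Schwarz now give
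$$\mathcal E_t\le C\theta^2\sum_{s=0}^t2^{s-t}P_{s-1}.$$
Multiply by $w^t$ and sum, recalling that $P_{-1}=P_0$. For small $\theta$ this is (14). ∎

## 5. Proof of Theorem 3

When $\tau$ is small, the scheduler has too few choices to encode an index in a read. The difficulty is that the *values* of concurrent updates might also carry this information. We first show that few of those values are unusual, and then count the possible reads.

Normalize $L=1$, and take $q=\lfloor(\ln n)/100\rfloor\ge\tau$. All estimates are for large $n$. Fix $k\in B_t$, and put
$$\mathcal B=(B_{t-2}\cup\dots\cup B_{t+1})\setminus\{k\}.$$
Let $A\subseteq\mathcal B$ be the updates that commit after cut $t-1$ and before $k$ commits. Let $A'\subseteq A$ be those that commit after cut $t$. Then $A'\subseteq B_{t-1}\cup B_t\cup B_{t+1}$.

**Step 0: a crude bound and a scale.** Let $Y=\sum_{l\in\mathcal C_{t-2}}|\Delta_l|$. For $l\in A$, the size $|\Delta_l|$ is at most $|g_{t-2,i_l}|+Y$ plus the sizes of the earlier commits in $A$. Hence
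$$\xi_k\le\sum_{l\in A}|\Delta_l|\le H\le\bar H,$$
where
$$H=2^{4q}\Big(Y+\sum_{l\in\mathcal B}|g_{t-2,i_l}|\Big),\qquad \bar H=2^{4q}(Y+4q\|g_{t-2}\|).$$
Put $X_t=\mathbb EY^2+\frac1n\mathbb E\|g_{t-2}\|^2$. The draws in $\mathcal B$ are independent of $g_{t-2}$, so
$$\mathbb EH^2\le n^{0.1}X_t,\qquad\mathbb E\bar H^2\le n^{1.1}X_t.\tag{21}$$

The quantity $\bar H$ is known at cut $t-1$. If it is zero then $\xi_k=0$, so assume it is positive. Let $\rho^*=\max_{l\in A}|\Delta_l|$, with $\rho^*=0$ if $A$ is empty. Let $\rho$ be the smallest member of
$$\mathcal R=\{2^{-j}\bar H:0\le j\le\ell\}$$
that is at least $\rho^*$. Then $\rho\le2\rho^*+\bar H/n$.

We *round* an increment toward zero to a multiple of $\rho q^{-5}$. There are at most $3q^5$ such grid values in $[-\rho,\rho]$. Smoothness gives the counting bound
$$\|v-z\|\le4q\rho\ \Longrightarrow\ \#\{i:|\nabla_if(v)-\nabla_if(z)|>\tfrac12\rho q^{-3}\}\le64q^8.\tag{22}$$

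**Step 1: few updates are exceptional.** Call $l\in A'$ *exceptional* if
$$|\nabla_{i_l}f(\hat x^l)-g_{t-1,i_l}|>\rho q^{-3}.$$
Put $\lambda=\lceil\sqrt q\rceil$, and let $\Omega_1$ be the event that at least $\lambda$ updates are exceptional. Condition on the history at cut $t-1$.

A *certificate* consists of:

- a scale $\rho\in\mathcal R$ and a grid value $d_l$ for every $l\in\mathcal B$;
- distinct updates $l_1,\dots,l_\lambda\in\mathcal B\setminus B_{t-2}$;
- sets $I_a\subseteq\mathcal B\setminus\{l_a,\dots,l_\lambda\}$ for $1\le a\le\lambda$.

It is *valid* if, for every $a$, the point $v_a=z_{t-1}+\sum_{l\in I_a}d_l\mathbf e_{i_l}$ satisfies
$$|\nabla_{i_{l_a}}f(v_a)-g_{t-1,i_{l_a}}|>\tfrac12\rho q^{-3}.$$

On $\Omega_1$ a valid certificate exists. List $\lambda$ exceptional updates in commit order, let $I_a$ be the members of $A$ that $l_a$ saw, and round the increments. Rounding moves each read by at most $4\rho q^{-4}\le\frac12\rho q^{-3}$.

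Now fix a certificate. Reveal all the other indices first, and then $i_{l_1},\dots,i_{l_\lambda}$ in order. The point $v_a$ is known before $i_{l_a}$ is revealed. By (22), the certificate is valid with probability at most $(64q^8/n)^\lambda$. The conditional probability of $\Omega_1$ is therefore at most
$$(\ell+1)(3q^5)^{4q}\Big(4q\,2^{4q}\cdot\frac{64q^8}n\Big)^\lambda\le e^{O(q\log q)}n^{-\lambda/2}\le n^{-3}.$$

**Step 2: few reads are possible.** Suppose $\Omega_1$ does not occur. Each $x\in\{\hat x^k,\check x^k\}$ equals $z_t$ plus some of the increments of $A'$. Round the exceptional increments, and replace each of the others by $-\gamma g_{t-1,i_l}$. The resulting point $v$ satisfies
$$\|v-x\|\le3\rho q^{-2},\qquad\|v-z_t\|\le4q\rho .$$

Condition on all indices except $i_k$. This fixes $z_t$, $g_{t-1}$, $H$ and $\mathcal R$. All pairs $(\rho,v)$ of the above form with $\|v-z_t\|\le 4q\rho$ then lie in a fixed list of length at most
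$$(\ell+1)\,3^{3q}(3q^5)^\lambda\le n^{0.1}.$$
The factor $3^{3q}$ records whether each update is absent, ordinary or exceptional.

Let $\Omega_2$ be the event that $i_k$ belongs to the set in (22), with $z=z_t$, for some listed pair. Its conditional probability is at most $n^{-1/2}$. Outside $\Omega_1\cup\Omega_2$ we have $\xi_k\le4\rho q^{-2}$.

**Step 3: summation.** On every execution,
$$\xi_k\le8q^{-2}\rho^*+R_k,\qquad R_k=\bar H/n+\bar H\mathbf 1_{\Omega_1}+H\mathbf 1_{\Omega_2}.$$
By (21) and the two conditional probability bounds, $\mathbb ER_k^2\le n^{-1/3}X_t$.

Put $U_s=\mathbb E\sum_{l\in\mathcal C_s}|\Delta_l|^2$. Then
$$U_s\le2(P_{s-1}+P_s+\mathcal E_s),\qquad X_t\le2qU_{t-2}+P_{t-2}.$$
An update in $\mathcal C_t$ belongs to $B_{t-1}\cup B_t$, and its set $A$ lies in $\mathcal C_{t-2}\cup\mathcal C_{t-1}\cup\mathcal C_t$. Summing over the at most $2q$ such updates gives
$$\mathcal E_t\le256q^{-3}(U_{t-2}+U_{t-1}+U_t)+2qn^{-1/3}(X_{t-1}+X_t)\le Cq^{-3}\sum_{s=t-4}^t(\mathcal E_s+P_s).$$
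Multiply by $w^t$, sum, and absorb the $\mathcal E$ terms on the left. For large $n$ this proves (14), and Lemma 6 applies. ∎

## 6. Proof of Corollary 4

The upper bounds follow from Theorems 2 and 3.

For the lower bounds, any admissible step satisfies $\gamma<2/L$. Otherwise the sequential method makes no progress on $\frac L2\|x\|^2$.

Suppose next that $\tau\ge C\ln n$ and $\gamma L/2\ge C/S_*$. Apply Theorem 1 with step $\gamma L/2$, and multiply the function by $L/2$. The result is $L$-smooth and $L/4$-strongly convex, and the method with step $\gamma$ diverges on it. So for $\tau\ge C\ln n$, every admissible step satisfies $\gamma=O(1/(LS_*))$.

Finally, run the sequential method on $\frac\mu2\|x\|^2$ from $x^0=\mathbf e_n$. The expected relative error after $k$ steps is at least $(1-2\gamma\mu/n)^k$ under the random rule, and at least $(1-\gamma\mu)^{2k/n}$ under the cyclic rule. Since $\gamma\mu\le1/2$, both are at least $e^{-4\gamma\mu k/n}$. Reaching accuracy $\varepsilon$ therefore takes at least $\frac n{4\gamma\mu}\ln\frac1\varepsilon$ updates. ∎

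## 7. Scope

The bounds for consistent reads are optimal up to logarithmic factors. For $\tau\ge n$, let batches of $m=n\lfloor\tau/n\rfloor$ updates read the same point of $\frac L2\|x\|^2$. Each batch multiplies $\mathbb Ex$ by $1-\gamma Lm/n$. Together with $\gamma<2/L$, this forces a slowdown of $\Omega(1+\tau/n)$.

Theorem 1 is a worst-case statement about this algorithm with a constant step. Its function depends on the step size, and its absolute constants are very large. Under the random rule it asserts divergence in mean square, and growth for exponentially many steps with high probability. It does not assert almost-sure divergence.

For functions with small $L_{\overline{\rm res}}$, such as quadratics, the bound of [9] can be better than Theorem 2. Corollary 4 leaves open the transition inside the window $\frac1{100}\ln n<\tau<C\ln n$.
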